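\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bI}{{\bf I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A short proof of the large-scale limit theorems for particle systems\\ with cancel-on-completion redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles on the real line which jump forward in small random groups, the jumps being truncated by the cancel-on-completion rule. Between jumps the particles drift left at speed $v$, possibly in the presence of a boundary. Stolyar showed that the limit $n\to\infty$ is governed by an interval $[v_{min},v_{max}]$ of traveling wave speeds. Steady-state asymptotic independence holds with a left boundary if $v>v_{max}$ and with a right boundary if $v<v_{min}$, and all limits of the velocity of the free system lie in the interval. We give a short, self-contained proof of these results. It combines a sliding argument for mean-field fixed points with one drift estimate for the particle system. The proof needs only a finite first moment of the jump sizes. It also shows that $v_{min}=v_{max}$ and that asymptotic independence holds for the full range of loads, two properties which had been left open in general.
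\end{abstract}

\section{Introduction}

\subsection{Model introduction and motivation}

Under cancel-on-completion (c.o.c.) redundancy, a job sends components to $d$ out of $n$ servers and departs once $k$ of them are finished. If workloads are regarded as locations of particles, each job makes $d$ particles attempt a forward jump, and stops them at the $k$-th smallest of the attempted destinations. With a leftward drift and a boundary at $0$, this is the queueing model of \cite{St22}. With no boundary, it describes agents that advance their local clocks and roll back in order to synchronize. Stolyar \cite{St25} treats the left-regulated, right-regulated and free versions together.

The total displacement caused by a job depends on the configuration. So neither the stability threshold nor the velocity of the free system is known in advance. The main results of \cite{St25} describe both in terms of the set $[v_{min},v_{max}]$ of speeds of mean-field traveling waves. They also establish steady-state asymptotic independence (SSAI) for the regulated systems on either side of this interval. Our purpose is to prove these results more simply.

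\subsection{Paper contributions}

We prove that there is a single critical speed $v_*$ with the following properties.
\begin{itemize}
\item A mean-field fixed point exists for the right-regulated, free or left-regulated system exactly when $v<v_*$, $v=v_*$ or $v>v_*$, respectively. It is unique, and after translation it converges to the free one as $v\to v_*$ (Theorem~\ref{th-fp}).
\item For $v\ne v_*$ and large $n$ the corresponding regulated system is stable, and SSAI holds (Theorem~\ref{th-ssai}).
\item The velocity of the free system converges to $v_*$ (Theorem~\ref{th-vel}).
\end{itemize}
This covers every item in the list of contributions in \cite[Section 1.2]{St25}. It shows in addition that $v_{min}=v_{max}$, and that the supremum $\bar\rho$ of the loads for which SSAI holds equals $1$. The second moment assumption and one of the two non-degeneracy assumptions of \cite{St25} are not needed.

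The proof has three parts. A covariance inequality makes the family of fixed points compact, which gives existence. Sliding one fixed point until it touches another gives uniqueness of both shape and speed. Finally, fixed points serve as moving barriers for the $n$-particle system, and the average of the leading fraction of the particles serves as a Lyapunov function. This last step gives stability and SSAI together, and the velocity follows in a few lines.

No result of \cite{St22,St25} is used. We do not need to construct mean-field limits, analyze reduced systems, bound stationary moments, or appeal to the SSAI criterion \cite[Proposition 6.6]{St25}, whose proof is in \cite{St22}.

\subsection{Prior work}

SSAI for work-conserving systems with multi-component jobs was proved in \cite{SnSt}. For general c.o.c.\ systems, \cite{St22} gives sufficient conditions, among them i.i.d.\ components with increasing hazard rate, and asks whether SSAI always holds for the full range of loads. The equality $v_{min}=v_{max}$ is obtained in \cite{St25} under extra conditions and is listed there as open in general. In the related model of \cite{BaSt} there is a continuum of wave speeds.

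Several ideas below come from \cite{St22,St25}: monotone coupling; approximation by finite frames; placing a small mass at $\pm\infty$; the description of a fixed point by a tagged particle; tightness as a consequence of trailing particles jumping farther; Gronwall comparison of fixed points and the exponential decay of their left tails; and bounding the free system by regulated ones. Jonckheere and Shneer \cite{JoSh} use distributional equations like \eqref{eq-lindley} for the traveling waves of other mean-field models. The sliding method is due to Berestycki and Nirenberg \cite{BeNi}, and is a standard way to prove uniqueness of fronts. The backward construction in Lemma~\ref{lem-stab} is that of Loynes \cite{Lo}; see \cite{BaFo} for its use in general monotone systems. Our Lyapunov function is the conditional value-at-risk, in the variational form of Rockafellar and Uryasev \cite{RoUr}. What is added here is the control of the tails that makes sliding possible (Section~\ref{sec-pf-comp}) and the drift estimate (Section~\ref{sec-pf-ssai}).

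\subsection{Paper layout}

Sections~\ref{sec-not} and \ref{sec-model} fix the notation and the model. Section~\ref{sec-tools} collects tools, and Section~\ref{sec-fp} states the lemmas on fixed points. The main results are in Section~\ref{sec-main}, the longer proofs in Section~\ref{sec-proofs}, and some remarks in Section~\ref{sec-disc}.

\section{Basic notation and terminology}
\label{sec-not}

A \emph{profile} is a non-increasing right-continuous function $x=(x_w)_{w\in\R}$ with values in $[0,1]$. It is identified with the law of a random point $V\in[-\infty,\infty]$ through $x_w=\pr(V>w)$, and is \emph{proper} if $V$ is finite. Derivatives are right derivatives, and $\|\cdot\|$ is the sup-norm. We write $a\wedge b$ and $a\vee b$ for minimum and maximum, and $a^+=a\vee0$.

\section{Model}
\label{sec-model}

\subsection{Dynamics}

There are finitely many job classes $j$. Each has integer parameters $1\le k_j\le d_j$ and an exchangeable law $F_j$ on $[0,\infty)^{d_j}$; let $\bar d=\max_j d_j$. Class $j$ jobs form a Poisson process of rate $n\sigma_j^n$. A job picks $d_j$ distinct particles uniformly at random and gives them sizes $(\xi_1,\dots,\xi_{d_j})\sim F_j$. If they are located at $W_1,\dots,W_{d_j}$, and $M$ is the $k_j$-th smallest of the numbers $W_i+\xi_i$, then
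\begin{equation}\label{eq-rule}
W_i\ \longmapsto\ W_i\vee\big((W_i+\xi_i)\wedge M\big).
\end{equation}

In a regulated system the particles move left at speed $v>0$ between jumps. The \emph{left-regulated} system has \emph{frame} $[0,\infty)$, and the leftward motion stops at $0$. The \emph{right-regulated} system has frame $(-\infty,0]$, and jumps are cut off at $0$. In \emph{unanchored} coordinates, obtained by adding $vt$ to all locations, there is no drift and the boundary is at $vt$. The \emph{free} system has no boundary, and we take it without drift.

\subsection{Asymptotic regime and assumptions}

We let $n\to\infty$ with $\sigma^n_j\to\sigma_j$. The state is $W(t)=(W_1(t),\dots,W_n(t))$, and
$x^n_w(t)=n^{-1}\sum_i\bI\{W_i(t)>w\}$. \emph{Stable} means positive Harris recurrent, and then $x^n(\infty)$ denotes the stationary profile. SSAI is the convergence of $x^n(\infty)$ to a deterministic proper profile. Our only hypothesis is the following, which corresponds to Assumptions 3.1 and 3.3 of \cite{St25}.

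\begin{assumption}\label{as}
All sizes have finite mean. There is a class $j_0$ with $\sigma_{j_0}>0$ and $k_{j_0}<d_{j_0}$ whose $k_{j_0}$-th smallest size is positive with positive probability.
\end{assumption}

\section{Useful tools}
\label{sec-tools}

\subsection{Monotonicity and a stability criterion}

The map \eqref{eq-rule} is monotone and commutes with translations, so it is non-expansive in the sup-norm. The drift and the boundaries are also monotone and non-expansive. Hence, for two trajectories driven by the same jobs, order is preserved and the distance never grows.

\begin{lem}\label{lem-stab}
Let $n\ge\bar d$ and $\sigma^n_{j_0}>0$, and start a regulated system from $W(0)=0$. Suppose $|W_1(t)|$ does not tend to infinity in probability. Then the system is stable, $W(t)$ converges to the stationary law in total variation, and $W(t)/t\to0$ a.s.
\end{lem}

The proof is in Section~\ref{sec-pf-stab}.

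\subsection{A tagged particle}

Let $\alpha=\sum_j\sigma_jd_j$. A \emph{tagged job} has class $j$ with probability $\sigma_jd_j/\alpha$; we write $k,d$ and $\xi_1,\dots,\xi_d$ for its parameters and sizes. It gives $\xi_1$ to a tagged particle at $V$ and the other sizes to \emph{companions} at $V_2,\dots,V_d$. Let $Z$ be the $k$-th smallest of $V_i+\xi_i$, $i\ge2$, with $Z=\infty$ if $k=d$. By \eqref{eq-rule}, the tagged particle moves to
\[
\hat V=V+\xi_1\wedge(Z-V)^+ .
\]
Fix $0<a\le b<\infty$ for which the event
\[
\Gamma=\{\text{the class is $j_0$, both $\xi_1$ and the $k$-th smallest size are $\ge a$, all sizes are $\le b$}\}
\]
has probability $\gamma>0$. This is possible by Assumption~\ref{as} and exchangeability. Note that
\begin{equation}\label{eq-good}
\text{on $\Gamma$, if all companions lie in $[r,r']$, then } r+a\le Z\le r'+b.
\end{equation}
We will use the quantities
\[
v_0=\alpha\,\E[\xi_1;\,k=d],\qquad v_1=\alpha\,\E\xi_1,\qquad \eta(L)=\alpha\,\E[\xi_1(1\wedge \xi_1/L)].
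\]
By dominated convergence, $\eta(L)\to0$ as $L\to\infty$.

Suppose the companions are i.i.d.\ with profile $x$. Given the class and the sizes, $Z>w$ has probability
\[
P_w[x]=p(x_{w-\xi_2},\dots,x_{w-\xi_d}),
\]
where $p$ is the probability that at least $d-k$ out of $d-1$ independent events with the indicated probabilities occur. The function $p$ is non-decreasing and $1$-Lipschitz in each argument. Also $P_w[x]\ge x_w^{\bar d}$, $p(0,\dots,0)=\bI\{k=d\}$ and $p(1,\dots,1)=1$. If $V$ too is drawn independently from $x$, the rate at which mass crosses level $w$ is
\[
H_w[x]=\alpha\,\pr(V\le w<\hat V)=\alpha\,\E\big[(x_{w-\xi_1}-x_w)P_w[x]\big].
\]
In the $n$-particle system, the rates $\sigma_j^n$ and sampling without replacement change such expressions by $o(1)$, uniformly in the state.

For profiles $x\le y$ and $\Delta=y-x$ we have
\begin{equation}\label{eq-id}
H_w[y]-H_w[x]=\alpha\,\E\big[(\Delta_{w-\xi_1}-\Delta_w)P_w[x]+(y_{w-\xi_1}-y_w)(P_w[y]-P_w[x])\big],
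\end{equation}
where $0\le P_w[y]-P_w[x]\le\sum_{i=2}^d\Delta_{w-\xi_i}$. Therefore $Q_w[x]=H_w[x]+\alpha x_w$ satisfies
\begin{equation}\label{eq-Q}
0\le\alpha\, x_w^{\bar d}\,\E\Delta_{w-\xi_1}\le Q_w[y]-Q_w[x]\le\alpha\Delta_w+\alpha\,\E\sum_{i=1}^d\Delta_{w-\xi_i}.
\end{equation}

\section{Mean-field fixed points}
\label{sec-fp}

In unanchored coordinates the mean-field equation is $\partial_t x_w=H_w[x]$. Its traveling waves are the following objects, called ML-FP or DE-FP in \cite{St25}.

\begin{definition}
Let $v>0$ and $-\infty\le A<B\le\infty$. A \emph{fixed point} with speed $v$ and frame $[A,B]$ is a proper profile $x$ which equals $1$ for $w<A$, vanishes for $w\ge B$, is Lipschitz for $w\ge A$, and satisfies
\begin{equation}\label{eq-fp}
-v\,x'_w=H_w[x],\qquad A\le w<B.
\end{equation}
For $|\delta|<1$, a \emph{$\delta$-fixed point} is defined in the same way, except that the companions (but not $V$) are drawn from $y=(1-|\delta|)x+\delta^+$. We call $y$ its \emph{barrier}. A $0$-fixed point is a fixed point, and is its own barrier.
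\end{definition}

Thus $y$ has mass $|\delta|$ at $+\infty$ if $\delta>0$, and at $-\infty$ if $\delta<0$, and $y$ itself solves \eqref{eq-fp}. Since $H$ is right-continuous in $w$, it makes no difference whether \eqref{eq-fp} is required everywhere or almost everywhere.

Write the equation as $-vx'_w+\alpha x_w=\alpha\pr(\hat V>w)$ and integrate from $B$. We find that a proper law $x$ of $V$ is a $\delta$-fixed point if and only if
\begin{equation}\label{eq-lindley}
V\ \stackrel{d}{=}\ \big((\hat V\wedge B)-\tau\big)\vee A,
\end{equation}
where $\tau$ is an independent exponential variable with mean $v/\alpha$. Let $\kappa=(\hat V\wedge B)-V$ be the actual jump. Integrating the equation against a bounded measurable $g$ gives
\begin{equation}\label{eq-flux}
v\,\E[g(V);\,V>A]=\alpha\,\E\int_V^{V+\kappa}g(w)\,dw,
\qquad\text{in particular}\quad v\,\pr(V>A)=\alpha\,\E\kappa.
\end{equation}

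\begin{lem}\label{lem-basic}
A fixed point satisfies $0<x_w<1$ for $A\le w<B$. If $B=\infty$, then $v\ge v_0+\alpha a\gamma/\bar d$. If $A=-\infty$, then $v<v_1$.
\end{lem}

\begin{proof}
Since $\tau$ is unbounded, \eqref{eq-lindley} gives $x_w<1$. Suppose $r=\operatorname{ess\,sup}V<B$. With positive probability $\Gamma$ occurs and $V$ and all companions lie in $[r-a/2,r]$. Then $\hat V\ge r+a/2$ by \eqref{eq-good}, which contradicts \eqref{eq-lindley} because $\tau$ can be small.

The other two claims follow from \eqref{eq-flux}. If $B=\infty$, then $\kappa=\xi_1$ when $k=d$, and $\kappa\ge a$ when $\Gamma$ occurs and no companion is left of $V$. If $A=-\infty$, then with positive probability $\Gamma$ occurs and all companions are left of $V-b$, in which case $\kappa=0<\xi_1$.
\end{proof}

\begin{lem}[Compactness and existence]\label{lem-compact}
(i) Consider a sequence of $\delta_m$-fixed points with speeds $c_m\to v\in(0,\infty)$, with $\delta_m\to\delta\in(-1,1)$, and with frame lengths (possibly infinite) tending to $\infty$. Translate them to have a median at $0$. Then, along a subsequence, they and their frames converge to a $\delta$-fixed point with speed $v$ and its frame, which is infinite.

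(ii) For all $v>0$ and $|\delta|<1$ there is a $\delta$-fixed point in every finite frame, and in at least one of the frames $(-\infty,0]$, $\R$, $[0,\infty)$.
\end{lem}

\begin{lem}[Comparison]\label{lem-comp}
Let $x$ and $y$ be fixed points with speeds $v\le u$ and frames $[A,B]$ and $[A',B']$, where $A'\le A$ and $B'\le B$.

(i) Suppose $y\le x$, with equality at some finite point of $[A,B']$. Then $B=B'$. If $B=\infty$, then moreover $x=y$ and $u=v$.

(ii) Either $y\le x$, or $y$ is a translate of $x$ and $u=v$.
\end{lem}

The last lemma links fixed points to the particle system. It is stated in unanchored coordinates. Let $X(t)$ be the empirical profile of a regulated system, and let $[A(t),B(t)]$, equal to $[vt,\infty)$ or $(-\infty,vt]$, be its frame.

\begin{lem}[Moving barriers]\label{lem-barrier}
Let $y$ be the barrier of a $\delta$-fixed point with speed $c$ and frame $[A,B]$. Let $\ell$ be continuous, increasing and piecewise linear on $[0,T]$, and put $Y_w(t)=y_{w-\ell(t)}$. Suppose that on $[0,T]$
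\begin{equation}\label{eq-barrier}
\delta\ge0,\quad \ell'\ge c,\quad A+\ell(t)\ge A(t),\quad B+\ell(t)\ge B(t),\quad Y(0)\ge X(0).
\end{equation}
Then $\sup_{t\le T}\sup_w\E(X_w(t)-Y_w(t))^+\to0$ as $n\to\infty$, uniformly in $\ell$ and in the initial state. If all five inequalities are reversed, the same holds for $\E(Y_w(t)-X_w(t))^+$.
\end{lem}

These three lemmas are proved in Sections~\ref{sec-pf-compact}--\ref{sec-pf-barrier}.

\section{Main results}
\label{sec-main}

\begin{thm}\label{th-fp}
There is $v_*\in(v_0,v_1)$ such that a fixed point with speed $v$ exists in the frame $(-\infty,0]$ if and only if $v<v_*$, in $\R$ if and only if $v=v_*$, and in $[0,\infty)$ if and only if $v>v_*$. This fixed point $x^{*,v}$ is unique (up to translation when $v=v_*$). As $v\to v_*$ from either side, translates of $x^{*,v}$ converge uniformly to $x^{*,v_*}$. The load $\rho(v)=x^{*,v}_0$ is continuous on $(v_*,\infty)$ and strictly decreases from $1$ to $0$.
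\end{thm}

\begin{proof}
Let $\mathcal R,\mathcal F,\mathcal L$ be the sets of speeds that occur in the three frames, in the order listed. They cover $(0,\infty)$ by Lemma~\ref{lem-compact}(ii). By Lemma~\ref{lem-basic}, small speeds lie in $\mathcal R$ and large ones in $\mathcal L$.

In Lemma~\ref{lem-comp}(ii), suppose $A'=-\infty$ and $B=\infty$. We may translate $x$ so far left that $y\le x$ fails. So $y$ is a translate of $x$ and $u=v$, and both frames are $\R$. It follows that the free fixed point, if any, is unique in speed and shape. It also follows that $\mathcal R<\mathcal F<\mathcal L$ and $\mathcal R<\mathcal L$ elementwise. Hence $v_*=\sup\mathcal R=\inf\mathcal L$ satisfies $(0,v_*)\subset\mathcal R$ and $(v_*,\infty)\subset\mathcal L$. Lemma~\ref{lem-compact}(i) with $v\uparrow v_*$ gives $v_*\in\mathcal R\cup\mathcal F$, and with $v\downarrow v_*$ it gives $v_*\in\mathcal F\cup\mathcal L$. So $\mathcal F=\{v_*\}$, and $v_0<v_*<v_1$ by Lemma~\ref{lem-basic}.

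A fixed point determines its frame, by Lemma~\ref{lem-basic}. So Lemma~\ref{lem-comp}(ii) gives uniqueness in each half-line, and also $x^{*,u}\le x^{*,v}$ for $u>v>v_*$. Then $\rho(u)<\rho(v)$ by Lemma~\ref{lem-comp}(i).

Uniqueness identifies all limits in Lemma~\ref{lem-compact}(i) when $\delta=0$. This gives the convergence as $v\to v_*$, which is uniform because $x^{*,v_*}$ is continuous. In particular the jump $1-\rho(v)$ tends to $0$ as $v\downarrow v_*$. It also gives the following fact.
\begin{itemize}
\item[(C)] Let $\delta_m\to0$ and $c_m\to v>v_*$, and let the frame lengths tend to $\infty$. Then the left ends of the frames are eventually finite. If they are placed at $0$, the barriers converge uniformly to $x^{*,v}$. The same holds for right ends when $v<v_*$.
\end{itemize}
(Weak convergence implies uniform convergence here because the functions are uniformly Lipschitz on their frames.) Continuity of $\rho$ is a special case of (C). Finally, $v\rho(v)\le v_1$ by \eqref{eq-flux}, so $\rho(v)\to0$ as $v\to\infty$.
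\end{proof}

\begin{thm}\label{th-ssai}
Consider the left-regulated system with $v>v_*$, or the right-regulated system with $0<v<v_*$. It is stable for all large $n$, and $\|x^n(\infty)-x^{*,v}\|\to0$ in probability.
\end{thm}

The proof, in Section~\ref{sec-pf-ssai}, obtains stability by verifying the hypothesis of Lemma~\ref{lem-stab}.

\begin{thm}\label{th-vel}
For each $\epsilon>0$ and all large $n$, the free system started from any state satisfies, a.s.,
\[
v_*-\epsilon\le\liminf_{t\to\infty}\frac{\min_iW_i(t)}{t}\le\limsup_{t\to\infty}\frac{\max_iW_i(t)}{t}\le v_*+\epsilon.
\]
In particular the lower and upper velocities $v_{min,n}$ and $v_{max,n}$ of \cite{St25} converge to $v_*$, and so does the velocity $v_n$ whenever it is defined.
\end{thm}

\begin{proof}
Assume $\epsilon<v_*$. Let $W^L$ and $W^R$ be the left- and right-regulated systems with speeds $v_*+\epsilon$ and $v_*-\epsilon$, started from $0$ and driven by the same jobs as $W$. By monotonicity,
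\[
W^R_i(t)+(v_*-\epsilon)t-\|W(0)\|\le W_i(t)\le W^L_i(t)+(v_*+\epsilon)t+\|W(0)\|.
\]
For large $n$ both regulated systems satisfy Lemma~\ref{lem-stab}, so $W^L(t)/t$ and $W^R(t)/t$ tend to $0$ a.s.
\end{proof}

We also recover the classification of solutions with a proper left tail in \cite[Theorems 7.3 and 7.4(iii)]{St25}. It is not used above.

\begin{cor}\label{cor}
Let $0<v<v_1$. Up to translation there is exactly one non-constant Lipschitz profile with $x_{-\infty}=1$ that solves $-vx'_w=H_w[x]$ wherever it is positive. It reaches $0$ if $v<v_*$, is positive with limit $0$ if $v=v_*$, and has a positive limit if $v>v_*$.
\end{cor}

The proof is in Section~\ref{sec-pf-cor}.

\section{Proofs}
\label{sec-proofs}

\subsection{Proof of Lemma~\ref{lem-stab}}
\label{sec-pf-stab}

Extend the input to all $t\in\R$, and let $W(t;s)$ be the state at time $t$ after a start from $0$ at time $s$. As $s\downarrow-\infty$, each $W_i(t;s)$ converges monotonically to a possibly infinite limit $W^*_i(t)$. Over any time interval, $W_i(\cdot\,;s)$ changes by at most $v$ times the length of the interval plus the sum of the sizes arriving in it. So the event $\{|W^*_i(0)|<\infty\}$ is invariant under time shifts of the input. Its probability is therefore $0$ or $1$, and by symmetry does not depend on $i$. The hypothesis excludes $0$. Thus $W^*$ is a stationary ergodic version of the process. By the same bound on increments and Birkhoff's theorem, $W^*(t)/t$ converges a.s., and by stationarity the limit is $0$.

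All assertions follow if a trajectory from an arbitrary state a.s.\ merges with $W^*$. Such a trajectory stays within its initial distance of $W^*$. By ergodicity it is enough to find, for each $R$, an input event of positive probability on a finite time interval that merges all trajectories starting with norm at most $R$.

For the left-regulated system, let no job arrive for time $R/v$. For the right-regulated system, let the input during time $a/v$ consist of $\lceil R/a\rceil+1$ rounds of $n$ jobs, where the $i$-th job of each round satisfies $\Gamma$ with particle $i$ tagged. In unanchored coordinates the boundary stays in $[0,a]$. Each round raises the leftmost location by at least $a$ or brings it to $[0,a]$. So in the last round all particles are in $[0,a]$, and $M\ge a$ in \eqref{eq-rule}. Jumps are then cut off by the boundary alone, and the $i$-th job puts particle $i$ on the boundary. The final state depends only on the input. \qed

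\subsection{Proof of Lemma~\ref{lem-compact}}
\label{sec-pf-compact}

(i) We first prove tightness. Consider a $\delta$-fixed point and let $\epsilon<1/4$. Choose $q$ with $\pr(V<q)\le\epsilon\le\pr(V\le q)$. For $L\ge b$, let $g(w)=1\wedge(w-q)^+/L$. Put $\beta=\alpha\kappa-v\bI\{V>A\}$. By \eqref{eq-flux},
\[
\E\beta=0,\qquad -\E[\beta g(V)]=\alpha\,\E\int_V^{V+\kappa}(g(w)-g(V))\,dw\le\eta(L).
\]
Let $V'$ be an independent copy of $V$. Define $\kappa'$ and $\beta'$ from $V'$, using the same job and the same companions. Then
\[
\E\big[(\beta-\beta')(g(V')-g(V))\big]=-2\,\E[\beta g(V)]\le2\eta(L).
\]
The product on the left is never negative, because $\beta$ is a non-increasing function of $V$. It is at least $\alpha a$ when $\Gamma$ occurs, all companions lie in $[V,q]$, and $V'\ge q+L$. Indeed, in that case $\kappa\ge a$ and $\kappa'=0$ by \eqref{eq-good}, while $g(V')-g(V)=1$. Hence
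\[
\alpha a\gamma\,\bar d^{-1}\big((1-|\delta|)\epsilon\big)^{\bar d}\;\pr(V\ge q+L)\le2\eta(L).
\]
So there is one $L$, valid for the whole sequence, such that $[q,q+L]$ carries mass at least $1-2\epsilon$. This interval contains the median, and tightness follows.

Now pass to a subsequence along which the laws and the ends of the frames converge. The right side of \eqref{eq-lindley} is continuous in all its ingredients, including infinite companions. So the limit satisfies \eqref{eq-lindley}.

(ii) In a finite frame, iterate the monotone map \eqref{eq-lindley} starting from the point mass at $A$. The iterates increase to a solution. Then let the frame grow and apply (i). \qed

\subsection{Proof of Lemma~\ref{lem-comp}}
\label{sec-pf-comp}

(i) Let $\Delta=x-y\ge0$. For $A\le w<B'$, equations \eqref{eq-fp} and \eqref{eq-Q} give
\[
v\Delta'_w=\frac vuH_w[y]-H_w[x]\le H_w[y]-H_w[x]\le\alpha\Delta_w-\alpha\,y_w^{\bar d}\,\E\Delta_{w-\xi_1}.
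\]
By Gronwall's inequality, $\Delta$ vanishes from the point of contact up to $B'$. If $B'<\infty$, then $x_{B'}=0$, and so $B=B'$ by Lemma~\ref{lem-basic}.

Let $B'=\infty$, and suppose $\Delta=0$ on $[r,\infty)$ with $r\ge A$. Since $y>0$, the display gives $\E\Delta_{w-\xi_1}=0$ for all $w\ge r$. Integrating in $w$ and using $\pr(\xi_1\ge a)>0$, we get $\Delta=0$ on $[r-a,\infty)$. Repeat this step. Either it continues indefinitely, or we reach a point left of $A$, where $y=x=1$. In both cases $x=y$, and then $u=v$ by \eqref{eq-fp}.

\medskip
(ii) For $s\ge0$ write
\[
x^s_w=x_{w-s},\qquad D=(y-x^s)^+,\qquad \check x=y\wedge x^s=y-D.
\]
If $D_w>0$, then $w$ lies in the frames of both $y$ and $x^s$. Also $\check x_w=x^s_w$, so $H_w[\check x]\le H_w[x^s]$ by \eqref{eq-Q}. For any $c\in[v,u]$ we therefore have
\[
-cD'_w=\frac cuH_w[y]-\frac cvH_w[x^s]\le H_w[y]-H_w[\check x].
\]
By \eqref{eq-id}, wherever $D_w>0$,
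\begin{equation}\label{eq-D}
-cD'_w\le\alpha\,\E\big[(D_{w-\xi_1}-D_w)P_w[\check x]\big]+\alpha\bar d\,\E[y_{w-\xi_1}-y_w]\,\sup_{r\le w}D_r.
\end{equation}
We show that the next two claims hold for all sufficiently large $K$, uniformly in $s\ge0$.

\medskip\noindent
\emph{Step 1 (right tail). If $D=0$ on $(-\infty,K]$, then $D\equiv0$.}

This is trivial if $B'$ is finite. Otherwise $u>v_0$ by Lemma~\ref{lem-basic}. Suppose $D_w>0$, so that $w>K$. Integrate \eqref{eq-D} with $c=u$ from $w$ to the next zero $w'\le\infty$ of $D$. For every $r\ge w$,
\[
\int_w^r(D_{t-\xi_1}-D_t)\,dt\le\int_{w-\xi_1}^wD_t\,dt\le\xi_1\|D\|.
\]
The function $t\mapsto P_t[\check x]$ is non-negative, non-increasing, and at most $P_K[y]$. So the second mean value theorem bounds $\int_w^{w'}(D_{t-\xi_1}-D_t)P_t[\check x]\,dt$ by $\xi_1\|D\|P_K[y]$. Moreover $\int_K^\infty(y_{t-\xi_1}-y_t)\,dt\le\xi_1y_{K-\xi_1}$. Taking the supremum over $w$,
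\[
u\|D\|\le\|D\|\;\alpha\,\E\big[\xi_1\big(P_K[y]+\bar d\,y_{K-\xi_1}\big)\big].
\]
As $K\to\infty$, the coefficient on the right tends to $v_0<u$. So $D\equiv0$ for large $K$.

\medskip\noindent
\emph{Step 2 (left tail). If $D_{w_0}=0$ for some $w_0\le s-K$, then $D=0$ on $(-\infty,w_0]$.}

This is trivial if $A$ is finite. Otherwise $v<v_1$ by Lemma~\ref{lem-basic}. So we can choose a small $\theta>0$, and then $h<1$ close to $1$, such that
\[
\Lambda:=\alpha h^{\bar d}\,\E(1-e^{-\theta\xi_1})\ >\ v\theta+2\alpha\bar d(1-h).
\]
Take $K$ so large that $x_{-K}\ge h$. Then $x^s\ge h$ on $(-\infty,w_0]$. Put $e_w=e^{\theta(w-w_0)}$.

First we check that
\begin{equation}\label{eq-decay}
1-x^s_w\le(1-h)e_w,\qquad w\le w_0.
\end{equation}
If not, the difference of the two sides has a positive maximum at some $w<w_0$. At this point $-(x^s_w)'\le(1-h)\theta e_w$ and $x^s_{w-\xi_1}-x^s_w\ge(1-h)e_w(1-e^{-\theta\xi_1})$. Since $P_w[x^s]\ge h^{\bar d}$, equation \eqref{eq-fp} gives $v\theta\ge\Lambda$, which is false.

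Now suppose $D$ does not vanish on $(-\infty,w_0]$. Since $D_{-\infty}=D_{w_0}=0$, the ratio $D_w/(1+e_w)$ attains its maximum $\mu>0$ over this half-line at some $w<w_0$. At this point
\[
D'_w\le\mu\theta e_w,\qquad D_{w-\xi_1}-D_w\le-\mu e_w(1-e^{-\theta\xi_1}),\qquad\sup_{r\le w}D_r\le2\mu.
\]
Also $P_w[\check x]\ge h^{\bar d}$, and $y_{w-\xi_1}-y_w\le1-x^s_w\le(1-h)e_w$ by \eqref{eq-decay}. Substituting in \eqref{eq-D} with $c=v$ and dividing by $\mu e_w$, we get $-v\theta\le-\Lambda+2\alpha\bar d(1-h)$. This contradicts the choice of $\theta$ and $h$.

\medskip\noindent
\emph{Step 3 (sliding).}
Fix $K$ as above, and so large that $y_K\le1/2\le x_{-K}$. If $s\le2K$ and $D=0$ on $[s-K,K]$, then Step 2 followed by Step 1 gives $D\equiv0$. If $s>2K$, then $D_K=0$, and the same two steps with $w_0=K$ give $D\equiv0$.

By right-continuity there is a least $s_0\ge0$ with $y\le x^{s_0}$. If $s_0=0$ we are done. Otherwise, for each $s\in[0,s_0)$ there is $w_s\in[s-K,K]$ with $y_{w_s}>x_{w_s-s}$. Necessarily $A+s\le w_s<B'$. Let $s\uparrow s_0$ along a sequence with $w_s\to w$. Both $x$ and $y$ are continuous on $[A,\infty)$, so $y_w=x^{s_0}_w$, and $w\in[A+s_0,B']$. Part (i), applied to $x^{s_0}$ and $y$, gives $B+s_0=B'$. As $B'\le B$, both are infinite. Hence $y=x^{s_0}$ and $u=v$. \qed

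\subsection{Proof of Lemma~\ref{lem-barrier}}
\label{sec-pf-barrier}

Let $m(t)=\sup_w\E(X_w(t)-Y_w(t))^+$, and fix $w$ and $t$. We may assume $A+\ell(t)\le w<B(t)$, since otherwise $Y_w(t)=1$ or $X_w(t)=0$. Let $t_0$ be the last time in $[0,t]$ at which $B(\cdot)\le w$, or $0$ if there is none. Then $X_w(t_0)\le Y_w(t_0)$, and during $(t_0,t]$ the level $w$ lies in both moving frames. On this interval
\[
dX_w=(H_w[X]+o(1))\,ds+dN,\qquad dY_w=(\ell'/c)H_w[Y]\,ds\ge H_w[Y]\,ds.
\]
Here $N$ is a martingale with variance $O(1/n)$, because $X_w$ makes jumps of size at most $\bar d/n$ at rate $O(n)$. Therefore
\[
X_w(t)-Y_w(t)\le\int_{t_0}^te^{-\alpha(t-s)}\Big(\big(Q_w[X(s)]-Q_w[Y(s)]\big)\,ds+dN(s)\Big)+o(1).
\]
We have $Q_w[X]\le Q_w[X\vee Y]$. Applying \eqref{eq-Q} to $Y\le X\vee Y$ gives
\[
m(t)\le\alpha(\bar d+1)\int_0^tm(s)\,ds+o(1),
\]
and Gronwall's inequality finishes the proof.

For the reversed statement exchange the roles of $X$ and $Y$. Now we may assume $A(t)\le w<B+\ell(t)$, and $t_0$ is the last time at which $B+\ell(\cdot)\le w$. \qed

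\subsection{Proof of Theorem~\ref{th-ssai}}
\label{sec-pf-ssai}

We treat the left-regulated system first. Fix $\epsilon\in(0,1/4)$. By Lemma~\ref{lem-compact}(ii) and (C), there is a $\delta$-fixed point with frame $[0,\infty)$, speed $c\in(v_*,v)$ and $\delta\in(0,\epsilon)$, whose barrier satisfies $\|y-x^{*,v}\|\le\epsilon$. Since $v_0<v_*$, we can take $\delta$ so small that $\alpha\,\E[\xi_1p(\delta,\dots,\delta)]<v_*$. Then for all large $L$,
\begin{equation}\label{eq-slow}
\alpha\,\E[\xi_1P_L[y]]\le c.
\end{equation}

\medskip\noindent
\emph{Step 1 (drift).}
Define
\[
U(W)=\min_{r\in\R}\Big\{r+\frac1{\delta n}\sum_i(W_i-r)^+\Big\}.
\]
This is the average location of the leading fraction $\delta$ of the particles. It is monotone and commutes with translations. The minimum is attained at $z=z(W)\ge0$, the least point with at most $\delta n$ particles strictly to its right. We claim that for a suitable $T$, all large $n$, and every initial state,
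\begin{equation}\label{eq-drift}
\E\,U(W(T))\le U(W(0))-\big(z\wedge(v-c)T\big)+\epsilon(v-c)T,\qquad z=z(W(0)).
\end{equation}

Pass to unanchored coordinates, and let $\ell(t)=(z+ct)\vee vt$. Since $y\ge\delta$, and $y_w=1$ for $w<0$, conditions \eqref{eq-barrier} hold. Let $f$ be the convex function that vanishes on $(-\infty,L]$ and has derivative $f'(r)=1\wedge(r-L)^+/L$. Then $r^+-2L\le f(r)\le r^+$. Put
\[
S(t)=\frac1n\sum_if(W_i(t)-\ell(t)).
\]
The boundary never affects $S$, because it is at or behind $\ell$. A jump of size $\kappa$ from $r$ increases $f$ by at most $\kappa f'(r)+\kappa(1\wedge\kappa/L)$. Only particles beyond $\ell(t)+L$ have $f'>0$, and such a particle jumps by at most $\xi_1\bI\{Z>\ell(t)+L\}$. Its mean displacement per unit time is thus at most $G(t)+o(1)$, where
\[
G(t)=\alpha\,\E\big[\xi_1P_{\ell(t)+L}[X(t)]\ \big|\ X(t)\big].
\]
As $\ell'\ge c$ and $0\le f'\le1$, the drift of $S$ is at most $(G(t)-c)^++\eta(L)+o(1)$. By \eqref{eq-slow}, the Lipschitz property of $p$, and Lemma~\ref{lem-barrier}, $\E(G(t)-c)^+=o(1)$ uniformly on $[0,T]$. Hence
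\[
\E S(T)\le S(0)+T\eta(L)+o(1).
\]
We also have $U(W(0))\ge z+S(0)/\delta$ and $U(W(T))\le\ell(T)+(S(T)+2L)/\delta$. Return to the original coordinates by subtracting $vT$, and note that $\ell(T)-vT-z=-(z\wedge(v-c)T)$. This gives \eqref{eq-drift} with the error term $(2L+T\eta(L)+o(1))/\delta$. To make it smaller than $\epsilon(v-c)T$, choose $L$, then $T$, then $n$ large.

\medskip\noindent
\emph{Step 2 (upper bound and stability).}
Start from $W(0)=0$. Then $\E U(W(t))$ is finite and, by monotonicity, non-decreasing in $t$. Applying \eqref{eq-drift} at time $t$ and then Markov's inequality,
\[
\pr\{z(W(t))>(v-c)T\}\le\epsilon\qquad\text{for all }t\ge0.
\]
If $z\le(v-c)T$, then $\ell(T)=vT$, so at time $T$ the barrier is exactly $y$ in the original coordinates. By Lemma~\ref{lem-barrier}, for all large $n$,
\begin{equation}\label{eq-upper}
\E(x^n_w(t)-y_w)^+\le2\epsilon\qquad\text{for all }w\text{ and all }t\ge T.
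\end{equation}
Choose $w$ with $y_w<\epsilon$. By symmetry, $\pr(W_1(t)>w)=\E x^n_w(t)\le3\epsilon<1$ for all $t\ge T$. So Lemma~\ref{lem-stab} applies. The system is stable, and \eqref{eq-upper} holds for $x^n(\infty)$.

\medskip\noindent
\emph{Step 3 (lower bound).}
By Lemma~\ref{lem-compact}(ii) and (C), there is a fixed point $\tilde y$ with a finite frame $[0,J]$, speed $\tilde c>v$, and $\|\tilde y-x^{*,v}\|\le\epsilon$. Use the reversed Lemma~\ref{lem-barrier} with $\ell(t)=\tilde ct-J$, up to time $J/(\tilde c-v)$. This barrier starts below every state, and ends at $\tilde y$ in the original coordinates. Starting in the stationary regime, we get $\E(\tilde y_w-x^n_w(\infty))^+\to0$.

Together with Step 2, this gives $\limsup_n\E|x^n_w(\infty)-x^{*,v}_w|\le4\epsilon$ for every $w$. Since $\epsilon$ is arbitrary, we have convergence in probability at each $w$. It is uniform because the profiles are monotone and $x^{*,v}$ is proper and continuous on its frame.

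\medskip\noindent
\emph{The right-regulated system.}
The argument is the mirror image. Take $\delta\in(-\epsilon,0)$ and a barrier $y$ with frame $(-\infty,0]$, speed $c\in(v,v_*)$, and $\|y-x^{*,v}\|\le\epsilon$. Since $v_1>v_*$, for small $|\delta|$ and large $L$ we have, in place of \eqref{eq-slow},
\[
\alpha\,\E\big[(\xi_1\wedge L/2)\,P_{-L/2}[y]\big]\ge c.
\]
Let
\[
U(W)=\max_{r\in\R}\Big\{r-\frac1{|\delta|n}\sum_i(r-W_i)^+\Big\}.
\]
The maximum is attained at the greatest point $z\le0$ with at most $|\delta|n$ particles strictly to its left. Put $\ell(t)=(z+ct)\wedge vt$ and $S(t)=n^{-1}\sum_if(\ell(t)-W_i(t))$. The reversed conditions \eqref{eq-barrier} hold.

A jump of size $\kappa$ changes $f(r)$ by at most $-\kappa f'(r)+\kappa(1\wedge\kappa/L)$. A particle behind $\ell(t)-L$ is at distance at least $L$ from the boundary, so it jumps by at least $(\xi_1\wedge L/2)\bI\{Z>\ell(t)-L/2\}$. The drift of $S$ is therefore at most $(c-G(t))^++\eta(L)+o(1)$, where now
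\[
G(t)=\alpha\,\E\big[(\xi_1\wedge L/2)P_{\ell(t)-L/2}[X(t)]\ \big|\ X(t)\big].
\]
As in Step 1, $\E(c-G(t))^+=o(1)$, and we obtain
\[
\E\,U(W(T))\ge U(W(0))+\big(|z|\wedge(c-v)T\big)-\epsilon(c-v)T.
\]
From $W(0)=0$, the expectation $\E U(W(t))$ is non-increasing. So Step 2 gives $\E(y_w-x^n_w(t))^+\le2\epsilon$ for $t\ge T$. As $y_{-\infty}>1-\epsilon$, Lemma~\ref{lem-stab} applies. In Step 3 use an upper barrier with frame $[-J,0]$, speed $\tilde c<v$, and $\ell(t)=J+\tilde ct$, up to time $J/(v-\tilde c)$. \qed

\subsection{Proof of Corollary~\ref{cor}}
\label{sec-pf-cor}

Translate two such solutions so that they agree at $0$, with a common value close to $1$. Step 2 of Section~\ref{sec-pf-comp} used only the equation to the left of $w_0$, the limit $1$ at $-\infty$, and $v<v_1$. Applied in both directions, it shows that the solutions agree on $(-\infty,0]$. By \eqref{eq-id}, $H_w[x]$ is a Lipschitz function of the restriction of $x$ to $(-\infty,w]$. So they agree everywhere, by Gronwall's inequality.

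For $v\le v_*$ the solution is $x^{*,v}$. For $v_*<v<v_1$, choose $\delta$ so close to $1$ that $\alpha\,\E[\xi_1;Z=\infty]=\alpha\,\E[\xi_1p(\delta,\dots,\delta)]>v$. By \eqref{eq-flux}, no $\delta$-fixed point with speed $v$ has $B=\infty$. So Lemma~\ref{lem-compact}(ii) gives one with frame $(-\infty,0]$. Its barrier solves the equation for $w<0$, and Picard iteration continues the solution to the right. By Theorem~\ref{th-fp}, it can neither reach $0$ nor tend to $0$. \qed

\section{Discussion}
\label{sec-disc}

The reason for $v_{min}=v_{max}$ can be seen in Step 1 of Section~\ref{sec-pf-comp}. A particle far ahead helps the others only by not truncating jumps they already attempt. This effect is integrable along the right tail, so the tail cannot pull the wave at a speed of its own, as it does in \cite{BaSt}.

The uniqueness condition \cite[Condition 6.5]{St25} concerns solutions with a prescribed mass at $+\infty$. We did not need it, but it now holds at every speed. Indeed, delete the particles at $+\infty$ from each selection set, and lower $k$ if fewer than $k$ particles remain. The result is again a c.o.c.\ system satisfying Assumption~\ref{as}, and Theorem~\ref{th-fp} applies to it.

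We have not reproved the auxiliary results of \cite{St25} that our route avoids, such as the stationary moment bounds and the positive recurrence of the centered free process. SSAI for the centered free system is proved neither there nor here.

\end{document}
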